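\documentclass[pre,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Wedge problems and the optimal KPII error in two-dimensional
Fermi-Pasta-Ulam lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wedge problems for a two-dimensional Fermi-Pasta-Ulam (FPU) lattice,
for which Yang and Sun recently derived a KPII limit formally and found only
qualitative agreement with it. We prove that the KPII equation has a global
smooth solution for every smoothed wedge, of any height and slope. The lattice
follows this solution on the full time scale $\e^{-3}$, at every site and in
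every direction of propagation, with relative error $\mathcal O(\e)$. Neither
decay nor a zero-mass condition is assumed. The order $\e$ is optimal whenever
the front has both a jump and a bend, because the corner emits a circular wave
that KPII replaces by a parabolic one. The same estimates hold for the cubic
KPII limit on its interval of existence. Finally, we correct a rescaling that
can produce a delay of the kind reported by Yang and Sun.
\end{abstract}
\maketitle

\section{Introduction}

A dispersive shock wave (DSW) is the expanding wavetrain into which a jump
resolves in a dispersive medium. In two dimensions the jump may lie along a
wedge, and the DSWs on its two arms then interact. For the
Kadomtsev-Petviashvili II (KPII) equation this leads to Mach reflection and
expansion \cite{BBH}. Line DSWs in a two-dimensional FPU lattice were studied
in Ref.~\cite{CKBR}, and wedges in the two-dimensional Toda lattice in
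Ref.~\cite{CBCK}. Yang and Sun \cite{YS} obtained modified KdV (mKdV) and KPII
reductions of the FPU lattice by collecting powers of a small parameter $\e$.
Their KPII wedge simulations lagged behind those of the lattice, and they left
the discrepancy open.

Error bounds for the KPII limit of lattices are known in other settings.
Gallone and Pasquali \cite{GP} treated periodic data. Hristov and Pelinovsky
\cite{HP}, and Pelinovsky and Schneider \cite{PS}, treated related FPU lattices
on $\mathbb Z^2$. They proved $\ell^2$ bounds for Sobolev profiles under several
zero-mass conditions, such as $\p_X^{-2}\p_Y^2U\in H^s$. These bounds give a
relative pointwise error $\mathcal O(\e^{1/2})$. For general directions,
Ref.~\cite{PS} leaves open whether its hypotheses can be met by decaying
solutions. The role of the zero-mass condition in KP limits is analyzed in
Ref.~\cite{LS}. Non-decaying profiles have been handled in one dimension
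\cite{NW}, and the linear stability of line solitary waves is studied in
Ref.~\cite{Ya}. For the KPII equation itself, Molinet, Saut and Tzvetkov
\cite{MST} proved global existence around backgrounds in $L^2_XL^\infty_Y$.
A wedge satisfies none of these hypotheses.

In the present work we prove the KPII limit for smoothed wedges and determine
the exact order of its error. The proof has two main ingredients. One is a
global existence theorem for KPII on an arbitrary smooth bounded background.
The other is a uniform comparison of the fundamental solutions of the wave
equation and of its KP approximation, which replaces the zero-mass condition.

The paper is organized as follows. Sec.~\ref{s:model} introduces the lattice,
and Sec.~\ref{s:limit} states the limit and the main result.
Sec.~\ref{s:wedge} solves the KPII wedge problem. Sec.~\ref{s:error} proves the
upper and lower error bounds. Sec.~\ref{s:cons} returns to the mKdV patterns
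and to the delay of Ref.~\cite{YS}, and Sec.~\ref{s:end} lists open questions.

\section{Model description and theoretical setup}\label{s:model}

We consider the lattice of Refs.~\cite{YS,CKBR},
\begin{equation}\label{lat}
\ddot u_{n,m}=\Delta_d\Phi(u)_{n,m},\qquad
\Phi(r)=K_1r+K_2r^2+K_3r^3,\qquad K_1>0,
\end{equation}
where $\Delta_d$ is the five-point Laplacian. We let $\mathbf n=(n,m)$ range
over $\R^2$. Then Eq.~\eqref{lat} is an ordinary differential equation in each
space $C_b^k(\R^2)$. Its solution exists as long as it stays bounded, and it
restricts to the unique bounded solution on $\mathbb Z^2$.

Fix a unit vector $e=(e_1,e_2)$, let $e^\perp=(-e_2,e_1)$ and $c=\sqrt{K_1}$,
and put
\begin{equation}\label{cov}
u=A\,W(T,X,Y),\qquad X=\e(e\cdot\mathbf n-ct),\qquad
Y=\e^2e^\perp\cdot\mathbf n,\qquad T=\e^3ct .
\end{equation}
If $K_2\ne0$, we take $A=\e^2$, $\cN(W)=K_2W^2/K_1$ and
$\cN_\e=\cN+\e^2K_3W^3/K_1$. If $K_2=0$, we take $A=\e$ and
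$\cN_\e=\cN=K_3W^3/K_1$. With
\[
\p_\tau=\e^2\p_T-\p_X,\qquad \p_j=e_j\p_X+\e e_j^\perp\p_Y,\qquad
D_j=2\e^{-1}\sinh(\e\p_j/2)\qquad(j=1,2),
\]
Eq.~\eqref{lat} becomes
\begin{equation}\label{slat}
\p_\tau^2W=\sum_jD_j^2\big(W+\e^2\cN_\e(W)\big).
\end{equation}

Throughout, $\cS$ is the Schwartz class, $H^\infty=\bigcap_sH^s$ and
$\jb x=(1+|x|^2)^{1/2}$. The Fourier variables of $(X,Y)$ are $(k,l)$.
``Bounded in'' one of these spaces means bounded in every seminorm, uniformly
for $T\in[0,T_1]$ and small $\e$. Implicit constants never depend on $\e$.

\section{Long-wave asymptotic limit \& initial conditions}\label{s:limit}

\subsection{KPII reduction}

Direct computation gives
\begin{gather*}
\p_\tau^2-\sum_j\p_j^2=\e^2\Box_\e,\qquad
\Box_\e=\e^2\p_T^2-2\p_T\p_X-\p_Y^2,\\
\tfrac1{12}\sum_j\p_j^4=b\,\p_X^4+\e b_1\p_X^3\p_Y+\mathcal O(\e^2),\qquad
b=\tfrac1{12}(e_1^4+e_2^4),\quad b_1=\tfrac13e_1e_2(e_2^2-e_1^2).
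\end{gather*}
The formal limit of Eq.~\eqref{slat} is therefore
\begin{equation}\label{kp}
\big(2U_T+\cN(U)_X+bU_{XXX}\big)_X+U_{YY}=0 .
\end{equation}
This is the KPII equation if $K_2\neq0$ and the cubic KPII equation if $K_2=0$.
Up to changes of units, it contains both reductions of Ref.~\cite{YS}.

\subsection{Initial conditions}

Fix slopes $q_\pm\in\R$ and set $\eta_\pm=X-q_\pm Y$. Let $\chi_+(Y)$ be smooth,
equal to $0$ for $Y\le-1$ and to $1$ for $Y\ge1$, and let $\chi_-=1-\chi_+$.
We consider real profiles
\begin{equation}\label{U0}
U_0=\sum_\pm\chi_\pm h_\pm(\eta_\pm)+w_0,\qquad
h_\pm',\ h_+-h_-\in\cS(\R),\qquad w_0\in\cS(\R^2).
\end{equation}
This class contains every smoothed wedge $h(X-f(Y))$, where $h'\in\cS$ and $f$
is smooth and affine for large $\pm Y$. It also contains bent solitons and all
Schwartz functions. We define the corner strength
\[
\mathfrak m=(q_+-q_-)\big(h_\pm(-\infty)-h_\pm(+\infty)\big).
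\]

The lattice data are $W(0)=U_0$ and $W_T(0)=V_0$, that is,
\begin{equation}\label{IC}
u(0)=AU_0,\qquad \dot u(0)=cA\e\,(-\p_XU_0+\e^2V_0).
\end{equation}
Here $V_0$ is any real function of the form
\begin{equation}\label{V0}
V_0=\sum_\pm\chi_\pm g_\pm(\eta_\pm)+\int_X^\infty g_0(X',Y)\,dX',\qquad
g_\pm\in\cS(\R),\quad g_0\in\cS(\R^2).
\end{equation}
One may take $V_0=0$. One may also take the choice $V_0=U_T(0)$ of
Ref.~\cite{YS}, computed from Eq.~\eqref{kp} with $\p_X^{-1}=-\int_X^\infty$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $e$ be any unit vector, and let $U_0,V_0$ be as in Eqs.~\eqref{U0} and
\eqref{V0}.
\begin{enumerate}
\item[(i)] Eq.~\eqref{kp} has a solution $U$ with $U(0)=U_0$ on an interval
$[0,T_*)$, bounded in $C_b^\infty(\R^2)$ on compact subintervals. If
$K_2\ne0$, then $T_*=\infty$.
\item[(ii)] For every $T_1<T_*$ there are $C,\e_0>0$ such that, for
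$0<\e<\e_0$, the solution of Eqs.~\eqref{lat} and \eqref{IC} exists for
$0\le t\le T_1/(c\e^3)$ and satisfies there
\[
\sup_{(n,m)\in\mathbb Z^2}\big|A^{-1}u_{n,m}(t)-U(T,X,Y)\big|\le C\e .
\]
\item[(iii)] If $\mathfrak m\ne0$, then for each $T\in(0,T_*)$ this supremum is
at least $c_T\e$ for all small $\e$, where $c_T>0$.
\end{enumerate}
\end{theorem}

The solution $U$ is constructed in Sec.~\ref{s:wedge}. By part (ii) it is the
limit of the lattice dynamics, so it does not depend on the cutoff $\chi_+$.

\section{KPII wedge problems}\label{s:wedge}

\subsection{Fundamental solutions}

Poisson's kernel for the wave equation, written in the variables \eqref{cov},
is the fundamental solution $E_\e$ of $\Box_\e$. It and its time integral
$G_\e=\int_0^TE_\e$ vanish for $X>0$. For $X<0$,
\begin{equation}\label{EG}
E_\e=\frac1{2\pi}\big(2T|X|-Y^2-\e^2X^2\big)_+^{-1/2},\qquad
G_\e=\frac1{2\pi|X|}\big(2T|X|-Y^2-\e^2X^2\big)_+^{1/2}.
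\end{equation}
With $\lambda=(k^2+\e^2l^2)^{1/2}$ we have
$\widehat E_\e=e^{ikT/\e^2}\lambda^{-1}\sin(\lambda T/\e^2)$. The limit
$\e\to0$ gives the kernels of $\Box_0$, with
$\widehat G_0=l^{-2}(1-e^{-iTl^2/2k})$. Let $*$ denote spatial convolution, and
put
\begin{equation}\label{star}
E_\e\star f=\int_0^TE_\e(T-T')*f(T')\,dT'=G_\e(T)*f(0)+G_\e\star f_T .
\end{equation}

For $q\in\{q_+,q_-\}$, ``the line $\eta$'' is the line $X-qY=\eta$, and
$\|f\|_\eta$ is the $L^2(dY)$ norm of $f$ on it. The coordinates $(\eta,Y)$
preserve convolutions, so Young's inequality can be applied line by line.

\begin{lemma}\label{ker}
Let $0\le\e\le1$, $T\le T_1$ and $\Gamma=G_\e-G_0$.
\begin{enumerate}
\item[(a)] On each line, $\int E_\e\,dY\le\frac12$, and $E_\e=0$ if
$\eta>Tq^2/2$. For $\e>0$ we have $\int E_\e\,dX\le1/(2\e)$, and $E_\e$ is
supported in $|X|\le2T/\e^2$, $|Y|\le T/\e$.
\item[(b)] $|\Gamma|\le\e/(2\pi)$, and
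$\int|\Gamma|\,dY\lesssim\e\jb\eta^{1/2}$ on the line $\eta$.
\item[(c)] $|k\widehat E_\e|\le1$ and
$\sup_l\|l\widehat G_0\|_{L^2_k}\lesssim1$.
\item[(d)] $\lambda|\widehat\Gamma|\lesssim\e|k|^{-1/2}$, and
\[
\sup_l\|\lambda\widehat\Gamma\|_{L^2_k}
+\sup_{l'}\big\|\jb k^{-1}k\,\widehat\Gamma(k,l'-qk)\big\|_{L^2_k}\lesssim\e .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a quadratic $Q$ with leading coefficient $-a<0$, the integral of
$Q_+^{-1/2}$ is $\pi/\sqrt a$ or $0$. This and Eq.~\eqref{EG} give (a).

For (b), use $\sqrt{x_+}-\sqrt{(x-y)_+}\le\sqrt y$ with $y=\e^2X^2$. Moreover
$\Gamma$ is supported in $Y^2\le-2TX$, which meets the line $\eta$ in a segment
of length $\lesssim\jb\eta^{1/2}$.

Part (c) follows from the formulas above and from
$|\widehat G_0|\lesssim\min(l^{-2},|k|^{-1})$.

For (d) we may take $k>0$. Put $\omega_0=-l^2/2k$,
$\omega_1=(k-\lambda)/\e^2$ and $\omega_2=(k+\lambda)/\e^2$. Integrating
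$\widehat E_\e$ in time gives
\[
\widehat\Gamma=\frac{e^{i\omega_0T}-e^{i\omega_1T}}{l^2}
+\frac{\e^2(e^{i\omega_1T}-e^{i\omega_2T})}{2\lambda(\lambda+k)},\qquad
\omega_1-\omega_0=\frac{\e^2l^4}{2k(k+\lambda)^2}.
\]
Hence
\begin{equation}\label{mult}
\lambda|\widehat\Gamma|\lesssim
\min\Big(\frac\lambda{l^2},\frac{\e^2l^2}{k\lambda}\Big)
+\min\Big(1,\frac{\e^2}k\Big).
\end{equation}
Geometric means give the pointwise bound. The first minimum is comparable to
$\e\min(|l|^{-1},|l|/k)$ for $k\le\e|l|$, and to
$\min(k/l^2,\e^2l^2/k^2)$ for $k\ge\e|l|$. These two functions and the second
minimum all have $L^2_k$ norm $\lesssim\e$, uniformly in $l$.

Finally, Eq.~\eqref{mult} gives
$|k\widehat\Gamma|\lesssim\min(k/l^2,\e^2l^2/k^2)+\min(1,\e^2/k)$ for all $k$.
Put $l=l'-qk$. Where $|l'|\ge2|q|k$, we have $|l|\sim|l'|$ and the previous
computation applies. Elsewhere $|l|\lesssim k$, and the first minimum is
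$\mathcal O(\e^2)$.
\end{proof}

\subsection{Construction of the solution}

To treat all directions we include a small parameter $\gamma$ and solve
\begin{equation}\label{kpg}
\Box_0U=\p_X^2F(U),\qquad F(U)=\cN(U)+bU_{XX}+\gamma U_{XY}.
\end{equation}
Eq.~\eqref{kp} is the case $\gamma=0$.

\emph{The arms.} Let $U^\pm(T,\eta_\pm)$ solve the KdV or mKdV problem
\[
2U_T+\big(q_\pm^2U+\cN(U)+(b-\gamma q_\pm)U_{\eta\eta}\big)_\eta=0,\qquad
U(0)=h_\pm .
\]
The energy method gives local solutions with $U^\pm-h_\pm\in C_TH^\infty$. For
KdV with such step data they are global \cite{ILS}. The energy estimate for
$\eta^m\p_\eta^j(U^\pm-h_\pm)$ involves higher derivatives only with the weight
$\eta^{m-1}$. By induction on $m$, $U^\pm-h_\pm$ is a smooth function of $T$
with values in $\cS$.

\emph{The corner.} Put $\psi_0=\sum_\pm\chi_\pm U^\pm+w_0$. Then
\[
\Box_0\psi_0=\sum_\pm\chi_\pm\p_X^2F(U^\pm)-\sigma,\qquad
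\sigma=\chi_+''(U^+-U^-)+2\chi_+'(U^+-U^-)_Y+w_{0,YY}.
\]
The source $\sigma$ is smooth in $T$ with values in $\cS(\R^2)$. An integration
by parts gives
\begin{equation}\label{mass}
\iint\sigma\,dX\,dY=\iint\chi_+'(U^+-U^-)_Y\,dX\,dY=\mathfrak m
\qquad\text{for all }T.
\end{equation}
Let $\psi_1=E_0\star\sigma$ and $\psi=\psi_0+\psi_1$. Lemma~\ref{ker}(a),(c) and
Eq.~\eqref{star} yield three facts:
\begin{itemize}
\item $\psi_1$ and $\p_T\psi_1$ are bounded in $C_b^\infty$.
\item All spatial derivatives of these two functions have bounded norms
$\|\cdot\|_\eta$. Hence their products with Schwartz functions of $\eta_\pm$
are bounded in $H^\infty$.
\item $\nabla\psi_1$ and $\p_X\p_T\psi_1$ are bounded in $H^\infty$.
\end{itemize}

\emph{The remainder.} We set $U=\psi+\phi$, where $\phi(0)=0$ and
\begin{equation}\label{phi}
2\phi_T+\p_X^{-1}\phi_{YY}+\Sigma=0,\qquad
\Sigma=\p_X\Big[F(U)-\sum_\pm\chi_\pm F(U^\pm)\Big].
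\end{equation}
This equation is understood in Duhamel form, $\phi=E_0\star\p_X\Sigma$. It
implies Eq.~\eqref{kpg}. We have $\Sigma=\p_X[F(\psi+\phi)-F(\psi)]+g$ with
\[
g=\p_X\Big[F(\psi_0)-\sum_\pm\chi_\pm F(U^\pm)\Big]
+\p_X\big[F(\psi_0+\psi_1)-F(\psi_0)\big].
\]
The first bracket is Schwartz. Each term coming from the second contains either
$\p_X\psi_1$ or the product $\psi_1\p_X\psi_0$. By the three facts, $g$ and
$g_T$ are bounded in $H^\infty$.

The constant-coefficient part of Eq.~\eqref{phi} is skew-adjoint. The usual
energy method (as in Ref.~\cite{IN}) therefore gives a unique local solution
$\phi\in C_TH^\infty$, which continues while its $H^3$ norm is bounded. Energy
identities are justified by first removing the frequencies near $k=0$. We let
$T_*$ be the maximal existence time of $(U^\pm,\phi)$ for $\gamma=0$.

\begin{lemma}\label{str}
Let $T_1<T_*$. For small $|\gamma|$ the construction exists on $[0,T_1]$, and
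the following hold uniformly in $\gamma$.
\begin{enumerate}
\item[(a)] $U$ is bounded in $C_b^\infty$, $\sigma$ and $\sigma_T$ are bounded
in $\cS$, and $\Sigma$ and $\Sigma_T$ are bounded in $H^\infty$.
\item[(b)] For every polynomial $\mathcal P$, the function
$\nabla\mathcal P(U)-\sum_\pm\chi_\pm\nabla\mathcal P(U^\pm)$ is bounded in
$H^\infty$.
\item[(c)] The functions $U^\pm$ and $U$ differ from their values at $\gamma=0$
by $\mathcal O(\gamma)$, in $\cS$ and in $L^\infty$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the term in $\gamma$ in the skew-adjoint part. The differences between the
solutions for $\gamma$ and for $0$ then have zero data and sources
$\mathcal O(\gamma)$. Gronwall's inequality and continuation show first that
$U^\pm$ changes by $\mathcal O(\gamma)$ in $\cS$. Thus $\sigma$, $\psi$ and $g$
change by $\mathcal O(\gamma)$ in $\cS$, $C_b^\infty$ and $H^\infty$. The same
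argument then shows that $\phi$ changes by $\mathcal O(\gamma)$ in $H^\infty$.
This proves existence and (c).

Duhamel's formula and $\phi(0)=0$ give $\|\phi(h)\|_{H^s}\lesssim h$. The
difference $\phi(T+h)-\phi(T)$ solves a linear equation with coefficients
bounded in $C_b^\infty$ and a source $\mathcal O(h)$ in $H^\infty$. Hence
$\phi_T$ is bounded in $H^\infty$, and (a) follows.

Part (b) follows from the three facts, since
$\chi_\pm(U-U^\pm-\psi_1)\in H^\infty$.
\end{proof}

\subsection{Global existence}

Let $K_2\ne0$ and $\gamma=0$. After a rescaling, Eq.~\eqref{phi} reads
\begin{equation}\label{bg}
L\phi+\p_X\big(\psi\phi+\tfrac12\phi^2\big)=g,\qquad
L=\p_T+\p_X^3+\p_X^{-1}\p_Y^2 .
\end{equation}
The next result therefore completes the proof of Theorem~\ref{main}(i).

\begin{theorem}\label{glob}
Let $\psi\in C([0,T_1];C_b^\infty)$ and $g\in C([0,T_1];H^\infty)$ be real.
Every real solution of Eq.~\eqref{bg} with $\phi(0)\in H^\infty$ extends to
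$C([0,T_1];H^\infty)$.
\end{theorem}

The term $\psi\phi_X$ loses a derivative and has no decay. We handle it with
frequency-dependent time intervals, an idea taken from Ionescu, Kenig and
Tataru \cite{IKT}. We combine this with Bourgain's resonance inequality
\cite{Bo} and an integration by parts in time.

\begin{proof}
Suppose that $\phi$ exists on $[0,T^\sharp)$ with $T^\sharp\le T_1$. Let $S(T)$
be the group of $L$, with symbol $e^{iT\omega}$, $\omega=k^3-l^2/k$. Let $P_N$
and $P_{\le N}$ be smooth dyadic projections in $k$, and let $p_N$ be the symbol
of $P_N$.

\emph{Step 1: low frequencies.} Since
$\frac d{dT}\|\phi\|_2^2=\int(2g\phi-\psi_X\phi^2)$, we have
$\|\phi\|_2\le M$ for some constant $M\ge1$.

Evaluating the Gaussian integral in $l$ gives
$\|S(T)P_{\le N}\|_{L^1\to L^\infty}\lesssim N^{3/2}|T|^{-1/2}$. The $TT^*$
argument then gives
$\|S(T)P_{\le N}f\|_{L^4_TL^\infty}\lesssim N^{3/4}\|f\|_2$. By Duhamel's
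formula, for $P=P_N$ or $P=P_{\le N}$,
\begin{equation}\label{duh}
\|P\phi\|_{L^4_TL^\infty}\lesssim
N^{3/4}\big(\|P\phi(0)\|_2+\|P(g-\p_X(\psi\phi))\|_{L^1_TL^2}\big)
+N^{5/2}\|P(\phi^2)\|_{L^\infty_TL^1}.
\end{equation}

Fix a dyadic $N_0$ that is a large multiple of $M^2$. Put
$\phi_0=P_{\le N_0}\phi$, $a=\psi+\phi_0$ and
$v=\phi-\phi_0=\sum_{N>N_0}v_N$, where $v_N=P_N\phi$. Then
\begin{equation}\label{vN}
Lv_N=f_N:=-\p_XP_N\big(av+\tfrac12v^2\big)+P_Ng_1,\qquad
g_1=g-\p_X\big(\psi\phi_0+\tfrac12\phi_0^2\big).
\end{equation}
Define
\[
\rho(T)=1+\sum_{j\le6}\big(\|\p_X^ja\|_\infty+\|\p_X^jg_1\|_2\big),\qquad
\mu(I)=\int_I\rho^2\,dT .
\]
Eq.~\eqref{duh} and Bernstein's inequality give $\mu([0,T^\sharp))<\infty$. In
Steps 2--4, implicit constants are absolute.

For a compact interval $J\subset[0,T^\sharp)$, set
\[
R=(4N_0)^4M+\sup_{N>N_0}N^4\|v_N\|_{L^\infty(J;L^2)},\qquad
y_N=\min(M,RN^{-4}).
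\]
The standard product and commutator estimates in $X$ give, on $J$,
\begin{equation}\label{lin}
\|P_N(av)\|_2+\|P_Ng_1\|_2\lesssim\rho\,y_N,\qquad
\Big|\int P_Nv\;\p_XP_N(av)\Big|\lesssim\rho R^2N^{-8}.
\end{equation}

\emph{Step 2: two trilinear estimates.} On an interval $I$, let $\|w\|_V$ be
$\sup_I\|w\|_2$ plus the $2$-variation of $T\mapsto S(-T)w(T)$ in $L^2$. Let
\[
\|w\|_Z=\sup_{\theta\in\R}\|S(\theta)w\|_{L^4(I\times\R^2)} .
\]
Extend $w$ by zero. Let $Q_{\ge\Lambda}$ project smoothly onto the temporal
frequencies at distance $\gtrsim\Lambda$ from $\omega$. We use the estimates
(Ref.~\cite{Sa} and Sec.~2 of Ref.~\cite{HHK})
\[
\|S(T)f\|_{L^4(\R^3)}\lesssim\|f\|_2,\qquad
\|w\|_{L^4(\R^3)}\lesssim\|w\|_V,\qquad
\|Q_{\ge\Lambda}w\|_{L^2(\R^3)}\lesssim\Lambda^{-1/2}\|w\|_V .
\]
Since $S(\theta)$ preserves $\|\cdot\|_V$, we have $\|w\|_Z\lesssim\|w\|_V$.
Since $(1-Q_{\ge\Lambda})w$ is an average of the functions
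$S(\theta)w(T-\theta)$, both $Q_{\ge\Lambda}$ and $1-Q_{\ge\Lambda}$ map $Z$
into $L^4$.

Let $w_j$ have $X$-frequency $\sim N_j$, and put $\Lambda=N_1N_2N_3$. When three
wave vectors sum to zero, $\Omega=\sum_j\omega(k_j,l_j)$ satisfies
$|\Omega|\ge3|k_1k_2k_3|\gtrsim\Lambda$ \cite{Bo}. So one of the three factors
must have modulation $\gtrsim\Lambda$. Summing over permutations $(i,j,j')$ of
$(1,2,3)$, we obtain
\begin{equation}\label{tri1}
\Big|\int_I\!\int w_1w_2w_3\Big|\lesssim
\Lambda^{-1/2}\sum\|w_i\|_V\|w_j\|_Z\|w_{j'}\|_Z .
\end{equation}

Next choose $\nu(\theta)$ with $\int\nu e^{i\theta\Omega}d\theta=1/(i\Omega)$ for
$|\Omega|\gtrsim\Lambda$, $\|\nu\|_1\lesssim\Lambda^{-1}$ and
$\|\nu\|_2\lesssim\Lambda^{-1/2}$. Put
\[
B(w_1,w_2,w_3)=\int\nu(\theta)\int\prod_jS(\theta)w_j\;dX\,dY\,d\theta .
\]
Then $\frac d{dT}B=\int w_1w_2w_3$ plus three terms in which one $w_i$ is
replaced by $Lw_i$. The $L^4$ estimate in $\theta$ gives
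$|B|\lesssim\Lambda^{-1/2}\prod_j\|w_j\|_2$. Therefore
\begin{equation}\label{tri2}
\Big|\int_I\!\int w_1w_2w_3\Big|\lesssim
\Lambda^{-1/2}\prod_j\|w_j\|_{L^\infty_TL^2}
+\Lambda^{-1}\sum\|Lw_i\|_{L^2(I\times\R^2)}\|w_j\|_Z\|w_{j'}\|_Z .
\end{equation}

\emph{Step 3: short intervals.} Let $z_N$ be the supremum of $\|v_N\|_V$ over
the intervals $I\subset J$ with $\mu(I)\le1/N$. Any interval $I\subset J$ splits
into at most $1+N\mu(I)$ such pieces. Hence, on $I$,
\begin{equation}\label{cut}
\|v_N\|_V\lesssim(1+N\mu(I))^{1/2}z_N,\qquad
\|v_N\|_Z\lesssim(1+N\mu(I))^{1/4}z_N .
\end{equation}
Now let $\mu(I)\le1/N$. Testing against piecewise free solutions shows that
\[
\|v_N\|_V\lesssim y_N+\sup_{\|w\|_V\le1}\Big|\int_I\!\int f_Nw\Big| .
\]
By Eq.~\eqref{lin}, the terms of $f_N$ containing $a$ or $g_1$ contribute
$\lesssim y_N$. By Eqs.~\eqref{tri1} and \eqref{cut}, the product
$v_{N_1}v_{N_2}$ with $N_1\le N_2$ contributes at most a constant times
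\[
N(NN_1N_2)^{-1/2}(1+N_2/N)^{3/4}z_{N_1}z_{N_2}.
\]
Only $N_2\sim N$ and $N_1\sim N_2\gg N$ occur. The coefficient is
$\sim N_1^{-1/2}$ in the first case and $\sim(NN_2)^{-1/4}$ in the second. With
$z=\max(M,\sup_Nz_N)$ we get
\begin{equation}\label{zN}
z_N\lesssim y_N+N_0^{-1/2}z\sum_{N_2\gtrsim N}(N/N_2)^{1/4}z_{N_2}.
\end{equation}
Thus $z\lesssim M+N_0^{-1/2}z^2$.

On compact intervals $S(-T)v_N$ is Lipschitz in $T$, uniformly in $N$. So $z$
depends continuously on the right endpoint of $J$, and $z=M$ when $J$ is a
point. Our choice of $N_0$ then gives $z\lesssim M$. The quantity
$\sup_NN^4z_N$ is finite, and Eq.~\eqref{zN} now bounds it by a multiple of $R$.
Hence $z_N\lesssim y_N$.

\emph{Step 4: energy.} Assume that $\mu(J)\le\delta:=1/N_0$. By
Eqs.~\eqref{lin} and \eqref{cut}, on $J$,
\begin{equation}\label{fN}
\|v_N\|_Z\lesssim(\delta N)^{1/4}y_N,\qquad
\|f_N\|_{L^2(J\times\R^2)}\lesssim\delta^{1/2}MN\sum_{K\gtrsim N}K^{1/2}y_K .
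\end{equation}
Let $N\ge4N_0$, so that $v_N=P_Nv$. By Eq.~\eqref{lin}, the terms with $a$ and
$g_1$ change $\|v_N\|_2^2$ by $\lesssim\delta R^2N^{-8}$ over $J$.

The cubic term is $\int v^2\,\p_XP_N^2v$. With $h(k)=kp_N(k)^2$, its symmetrized
symbol is a constant times
\[
h(k_1)+h(k_2)-h(k_1+k_2)
=k_1\Big(p_N(k_1)^2-\int_0^1h'(k_2+\theta k_1)\,d\theta\Big).
\]
The bracket is the Fourier transform of a measure of bounded mass. The cubic
term is therefore a sum, over $N_1\le N_2\sim N_3$ with $N_3\gtrsim N$, of
averages of $\int(\p_Xv_{N_1})v_{N_2}v_{N_3}$ with translated factors.

We apply Eq.~\eqref{tri2} with $\Lambda\sim N_1N_3^2$, together with
Eq.~\eqref{fN} and the bound
$\sum_KK^{1/2}y_Ky_{N_3}^2\lesssim MR^2N_3^{1/2-8}$. The time integral of each
such term is at most a constant times
\[
R^2N_3^{-8}\Big[M\frac{N_1^{1/2}}{N_3}+\delta M^2\frac{N_1}{N_3}
+\delta M^2\Big(\frac{N_1}{N_3}\Big)^{1/4}\Big].
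\]
The three entries come from the boundary terms, from $f_{N_1}$, and from
$f_{N_2}$ or $f_{N_3}$. Let $R_0$ be the value of $R$ at the left endpoint of
$J$. Summation gives
\[
R^2\lesssim R_0^2+\big(MN_0^{-1/2}+M^2N_0^{-1}\big)R^2,
\]
so $R\lesssim R_0$. Since $\mu([0,T^\sharp))<\infty$, finitely many steps show
that $\sup_NN^4\|P_N\phi\|_2$ is bounded on $[0,T^\sharp)$.

\emph{Step 5: higher derivatives.} Eq.~\eqref{duh} now gives
$\|P_N\phi\|_{L^4_TL^\infty}\lesssim N^{-3/2}$, so $\phi_X\in L^4_TL^\infty$.
The usual commutator estimate in $X$ then bounds every $\|\p_X^j\phi\|_2$, and
Eq.~\eqref{duh} gives $\p_X^j\phi\in L^4_TL^\infty$ for all $j$.

The function $\phi_Y$ solves the linear equation
$L\phi_Y+\p_X((\psi+\phi)\phi_Y+\psi_Y\phi)=g_Y$. Hence every
$\|\p_X^j\phi_Y\|_2$ is bounded, and $\p_X^jL\phi_Y\in L^1_TL^2$. The
Strichartz estimate of Step 1 gives $\phi_Y\in L^4_TL^\infty$. Finally,
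\[
\frac d{dT}\|\phi\|_{H^s}\lesssim(1+\|\nabla\phi\|_\infty)\|\phi\|_{H^s}+1
\]
bounds all Sobolev norms, and the solution continues.
\end{proof}

\section{Comparison with the lattice dynamics}\label{s:error}

In this section, $U,\psi_0,\sigma,\Sigma$ are those of Sec.~\ref{s:wedge} with
$\gamma=\e b_1$. By Lemma~\ref{str}(c), it suffices to prove
Theorem~\ref{main}(ii) for this $U$.

\subsection{The approximate solution}

During a time $T_1$, sound crosses a box of size $\e^{-2}\times\e^{-1}$ in the
$(X,Y)$ plane. We therefore use the norms
\[
[f]_s^2=\sup_{X_0,Y_0}\sum_{|\alpha|\le s}\int\varpi^2|\p^\alpha f|^2,\qquad
\varpi=\exp\big(-\jb{(\e^2(X-X_0),\,\e(Y-Y_0))}\big).
\]
The norm $[f]_s$ is translation invariant, and it is equivalent to the largest
$H^s$ norm of $f$ on such a box. Moreover,
\begin{equation}\label{norms}
\|f\|_\infty\lesssim[f]_2,\qquad [f]_s\lesssim\|f\|_{H^s},\qquad
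[\jb{\eta_\pm}^{-2}]_s\lesssim\e^{-1/2},\qquad [\jb Y^{-2}]_s\lesssim\e^{-1}.
\end{equation}
In particular, $[\nabla U]_s\lesssim\e^{-1/2}$ by Lemma~\ref{str}(b).

We have $U=\psi_0+E_0\star(\sigma+\p_X\Sigma)$. We keep these sources but
propagate them with the true wave kernel:
\begin{equation}\label{Wa}
W^a=\psi_0+E_\e\star(\sigma+\p_X\Sigma)+\e^2E_\e(T)*V_1,\qquad
V_1=V_0-\p_T\psi_0(0).
\end{equation}
The function $V_1$ again has the form \eqref{V0}. By construction,
\begin{equation}\label{boxWa}
W^a(0)=U_0,\qquad W^a_T(0)=V_0,\qquad
\Box_\e W^a=\e^2\p_T^2\psi_0+\p_X^2F(U).
\end{equation}

\begin{lemma}\label{dlem}
The difference $d=W^a-U$ satisfies, for every $s$,
\[
\|d\|_{C_b^s}+\sum_j[\p_jd]_s+\sum_\pm[\jb{\eta_\pm}^{-2}d]_s\lesssim\e .
\]
Moreover, $\|\p_\tau W^a\|_\infty\lesssim1$.
\end{lemma}

\begin{proof}
Spatial derivatives can be moved onto the sources, so we consider $s=0$. For
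the third norm, it is enough to show that $\|d\|_\eta\lesssim\e\jb\eta$. By
Eq.~\eqref{star}, $d=d_1+d_2+d_3$ with
\[
d_1=\Gamma*\sigma(0)+\Gamma\star\sigma_T,\qquad
d_2=\p_X\big(\Gamma*\Sigma(0)+\Gamma\star\Sigma_T\big),\qquad
d_3=\e^2E_\e*V_1 .
\]

Lemma~\ref{ker}(b) gives $|d_1|\lesssim\e$ and
$\|d_1\|_\eta\lesssim\e\jb\eta^{1/2}$. The symbol of $\p_j$ is bounded by
$\lambda$, and $\widehat\sigma,\widehat\sigma_T\in L^2_lL^\infty_k$. Hence
Lemma~\ref{ker}(d) gives $\|\p_jd_1\|_2\lesssim\e$.

The pointwise bound in Lemma~\ref{ker}(d) gives $\|\p_jd_2\|_2\lesssim\e$. The
last bound there and the Cauchy-Schwarz inequality in $k$ give
\[
\sup_\eta\|d_2\|_\eta\lesssim
\|\widehat d_2(k,l'-qk)\|_{L^2_{l'}L^1_k}\lesssim\e .
\]
The same holds for the derivatives of $d_2$, so Sobolev's inequality on lines
gives $|d_2|\lesssim\e$.

For $d_3$, finite speed of propagation and the energy inequality for the wave
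equation give
$[\p_jd_3]_s+[\p_\tau d_3]_s\lesssim\e^2[V_1]_s\lesssim\e$. For the other two
norms we split $V_1$ as in Eq.~\eqref{V0} and use Lemma~\ref{ker}(a).
\begin{itemize}
\item A term $\chi_\pm g_\pm(\eta_\pm)$ contributes $\mathcal O(\e^2)$
pointwise, hence $\mathcal O(\e^{3/2})$ to the third norm.
\item The term $\int_X^\infty g_0$ lies in $L^1_YL^\infty_X$, so it contributes
$\mathcal O(\e)$ pointwise. Its norms $\|\cdot\|_\eta$ are bounded and decay
rapidly as $\eta\to+\infty$. So it contributes $\lesssim\e^2\jb\eta$ to
$\|d_3\|_\eta$.
\end{itemize}

Finally, $\p_\tau\psi_0$ is bounded, and the energy inequality bounds
$\p_\tau E_\e\star(\sigma+\p_X\Sigma)$ in $H^2$.
\end{proof}

\subsection{The residual}

Below, $B$ stands for any average, against a measure of bounded mass, of
translations by at most one lattice spacing. Such operators are bounded for
$[\cdot]_s$. Taylor's formula gives
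\begin{equation}\label{tay}
D_j=\p_jB=\p_j+\e^2\p_j^3B,\qquad
D_j^2=\p_j^2+\e^2\p_j^4B=\p_j^2+\tfrac{\e^2}{12}\p_j^4+\e^4\p_j^6B .
\end{equation}

\begin{lemma}\label{res}
There are $\cF_1,\cF_2$ with $[\cF_j]_s\lesssim\e$ for every $s$ such that
\begin{equation}\label{resid}
\p_\tau^2W^a-\sum_jD_j^2\big(W^a+\e^2\cN_\e(W^a)\big)=\e^2\sum_j\p_j\cF_j .
\end{equation}
\end{lemma}

\begin{proof}
Call a function negligible if it equals $\sum_j\p_j\cF_j$ with
$[\cF_j]_s\lesssim\e$. The operators $\p_X$ and $\e\p_Y$ are bounded
combinations of the $\p_j$.

We have $[\p_jW^a]_s\lesssim\e^{-1/2}$, so the Taylor remainders and the term
coming from $\cN_\e-\cN$ are negligible. By Eq.~\eqref{boxWa}, it remains to
consider
\[
\e^2\p_T^2\psi_0+\p_X^2F(U)
-\sum_j\p_j^2\big[\tfrac1{12}\p_j^2W^a+\cN(W^a)\big].
\]
The first term is negligible, because $U^\pm_{TT}$ is the $X$-derivative of a
Schwartz function of $\eta_\pm$.

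We may replace $W^a$ by $U$ in the bracket. Indeed,
\[
\p_j\big(\cN(W^a)-\cN(U)\big)
=\cN'(W^a)\,\p_jd+\big(\cN'(U+d)-\cN'(U)\big)\p_jU .
\]
By Lemma~\ref{str}(b), $\p_jU$ is an $H^\infty$ function plus terms that decay
rapidly in $\eta_\pm$. The three bounds of Lemma~\ref{dlem} thus show that the
right side is $\mathcal O(\e)$ in $[\cdot]_s$.

Since $\gamma=\e b_1$, what is left is $-\e^2\p_Y^2\cN(U)$ and multiples of
$\e^2\p_X^2\p_Y^2U$, $\e^3\p_X\p_Y^3U$ and $\e^4\p_Y^4U$. The last three are
negligible. By Lemma~\ref{str}(b),
$\p_Y\cN(U)=w-\sum_\pm q_\pm\chi_\pm\p_X\cN(U^\pm)$ with $w$ bounded in
$H^\infty$. Therefore
\[
\e^2\p_Y^2\cN(U)=\e\p_Y(\e w)
-\p_X\Big[\e^2\sum_\pm q_\pm\p_Y\big(\chi_\pm\cN(U^\pm)\big)\Big],
\]
which is negligible by Eq.~\eqref{norms}.
\end{proof}

\subsection{Energy estimate}

The next argument is a localized form of the energy method of Schneider and
Wayne \cite{SW}.

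\begin{lemma}\label{stab}
Let $W^a$ be bounded in $C_b^\infty$, with $\p_\tau W^a$ bounded. Suppose that
Eq.~\eqref{resid} holds with $[\cF_j]_8\le\kappa$. If $\e$ and $\kappa$ are
small, the solution $W$ of Eq.~\eqref{slat} with the same initial data as $W^a$
exists on $[0,T_1]$, and $[W-W^a]_5\lesssim\kappa$.
\end{lemma}

\begin{proof}
Let $r=W-W^a$ and $\mathsf n=\cN_\e(W)-\cN_\e(W^a)$. Define $p_j$ and $\beta$,
with zero data, by
\[
\p_\tau p_j=D_j(r+\e^2\mathsf n)-\e^2\cF_j,\qquad
\p_\tau\beta=\e^2\sum_j(D_j-\p_j)\cF_j .
\]
Then $\p_\tau r=\sum_jD_jp_j+\beta$, since both sides have the same
$\p_\tau$-derivative and the same data. By Eq.~\eqref{tay},
$[\beta]_5\lesssim\e^2\kappa$.

Put $\xi=1+\e^2\cN_\e'(W)$ and
\[
\mathcal E=\sum_{|\alpha|\le5}\int\varpi^2
\big(\xi\,|\p^\alpha r|^2+|\p^\alpha p|^2\big),\qquad
\Theta^2=[r]_5^2+[p]_5^2 .
\]
Assume that $\Theta\le1$. Then $\xi\sim1$ and $|\p_\tau W|\lesssim1$, so
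$|\p_\tau\xi|\lesssim\e^2$. By the Leibniz and Sobolev inequalities,
\[
\p^\alpha(r+\e^2\mathsf n)=\xi\,\p^\alpha r+\e^2\mathcal C_\alpha,\qquad
[\mathcal C_\alpha]_1\lesssim\Theta .
\]

We compute $\e^2\,d\mathcal E/dT$ from $\e^2\p_T=\p_\tau+\p_X$. The operator
$\p_X$ contributes $\mathcal O(\e^2\Theta^2)$, because
$|\p_X\varpi^2|\lesssim\e^2\varpi^2$. The principal terms of $\p_\tau$ are
\[
2\sum_{j,\alpha}\int\varpi^2\big[\xi\,\p^\alpha r\;D_j\p^\alpha p_j
+\p^\alpha p_j\;D_j(\xi\,\p^\alpha r)\big].
\]
Since $D_j$ is skew-adjoint, only its commutator with $\varpi^2$ remains. The
weight changes by a factor $1+\mathcal O(\e^3)$ over one lattice spacing, and
$D_j$ is $\e^{-1}$ times a difference. So these terms are
$\mathcal O(\e^2\Theta^2)$.

The terms with $\p_\tau\xi$, $\mathcal C_\alpha$, $\beta$ and $\cF_j$ are
$\lesssim\e^2(\Theta^2+\kappa\Theta)$. Hence
$d\mathcal E/dT\lesssim\Theta^2+\kappa^2$. We integrate in time and take the
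supremum over $(X_0,Y_0)$. Gronwall's inequality gives $\Theta\lesssim\kappa$,
which closes the assumption $\Theta\le1$ and shows that $W$ stays bounded.
\end{proof}

Lemmas~\ref{dlem}--\ref{stab} give $W-U=r+d=\mathcal O(\e)$ uniformly. This
proves Theorem~\ref{main}(ii).

\subsection{Optimality of the rate}

We now prove Theorem~\ref{main}(iii). Fix $T>0$, and mark the objects with
$\gamma=0$ by a superscript $0$. We look at a region behind the front that lies
inside the parabola of $E_0$ but outside the disc of $E_\e$:
\[
\mathcal D=\{-9T\le\e^2X\le-8T,\quad 2T\le\e Y\le3T\}.
\]
By Eq.~\eqref{Wa},
\[
W-U^0=\big[\psi_0-\psi_0^0+E_\e\star\sigma+d_3\big]-E_0\star\sigma^0+\zeta,
\qquad \zeta=r+E_\e\star\p_X\Sigma-\phi^0 .
\]

On $\mathcal D$ the bracket is $\mathcal O(\e^2)$. Indeed,
$|\eta_\pm|\gtrsim\e^{-2}$ there, so Lemma~\ref{str}(c) controls
$\psi_0-\psi_0^0$. The kernel $E_\e$ is supported in $|Y|\le T/\e$, while
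$\sigma$ and $\int_X^\infty g_0$ decay rapidly in $Y$. The remaining part of
$d_3$ is $\mathcal O(\e^2)$ everywhere.

Next, $G_0(T',X,Y)=\e\,G_0(T',\e^2X,\e Y)$. The kernel $G_0$ is uniformly
continuous near the rescaled region, for $T'\in[0,T]$. By Eq.~\eqref{mass},
$\sigma^0(0)$ has integral $\mathfrak m$ and $\sigma_T^0$ has integral $0$.
Since both are Schwartz functions, Eq.~\eqref{star} gives
\[
E_0\star\sigma^0=\e\,\mathfrak m\,G_0(T,\e^2X,\e Y)+o(\e)
\qquad\text{uniformly on }\mathcal D .
\]
On $\mathcal D$ we have $G_0(T,\e^2X,\e Y)\ge\sqrt7/(18\pi)$.

Finally, $\|\zeta\|_{H^2(\mathcal D)}\lesssim1$ by Lemmas~\ref{ker}(c) and
\ref{stab}. The region $\mathcal D$ contains $\gtrsim\e^{-3}$ disjoint unit
squares. On one of them $\|\zeta\|_{H^2}\lesssim\e^{3/2}$, and hence
$|\zeta|\lesssim\e^{3/2}$. This square contains lattice sites, and at these
sites
\[
|W-U^0|\ge\frac{\sqrt7}{18\pi}\,|\mathfrak m|\,\e-o(\e).
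\]
This completes the proof of Theorem~\ref{main}.

\section{Line patterns and the KPII delay}\label{s:cons}

\subsection{Line rogue waves and line DSWs}

Without a bend the rate is better. Let $U(T,X)$ be a bounded solution of
$2U_T+\cN(U)_X+bU_{XXX}=0$ with $U_X\in C([0,T_1];H^\infty(\R))$. Let the
lattice data be $W(0)=U(0)$ and $W_T(0)=U_T(0)$.

We take $W^a=U$. By Eq.~\eqref{tay} and the equation for $U$,
Eq.~\eqref{resid} holds with $\cF_j=\mathcal O(\e^2)$ in $H^\infty(\R)$. Thus
Lemma~\ref{stab} applies with $\kappa\sim\e^{3/2}$. Functions of $X$ alone
satisfy $\|r\|_\infty\lesssim\e^{1/2}[r]_5$, so
\[
\sup_{n,m}|A^{-1}u_{n,m}-U|\lesssim\e^2\qquad(0\le T\le T_1).
\]
This applies, in every direction, to the nonsingular rational mKdV solutions
used as line rogue waves in Ref.~\cite{YS}. It also applies to smoothed Riemann
data. Related one-dimensional results are in Refs.~\cite{SW,NW}.

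\subsection{The delay}

Take $e=(1,0)$ and $K_2>0$, and put $\varkappa=(24K_2/K_1)^{1/2}$.
Ref.~\cite{YS} normalizes Eq.~\eqref{kp} by
\[
\tilde X=\varkappa X,\qquad \tilde Y=96^{1/4}(K_2/K_1)^{3/4}Y,\qquad
\tilde T=(K_2/c)\,\e^3t .
\]
Substituting these variables gives
\[
\big(U_{\tilde T}+\varkappa UU_{\tilde X}
+\varkappa U_{\tilde X\tilde X\tilde X}\big)_{\tilde X}
+U_{\tilde Y\tilde Y}=0,
\]
whereas Ref.~\cite{YS} takes all coefficients equal to one. Unit coefficients
require instead
\[
\tilde X=\varkappa X,\qquad \tilde Y=\sqrt{48}\,(K_2/K_1)\,Y,\qquad
\tilde T=\varkappa\,(K_2/c)\,\e^3t .
\]
With the printed scalings, the KPII time runs too slowly by the factor
$\varkappa$, and the slopes are off by the factor $\sqrt\varkappa$. For
$24K_2>K_1$ this produces a lag of the kind reported there. We cannot tell
which scalings were used in those simulations, and the $\mathcal O(\e)$ error
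may also be visible at their value $\e=0.25$. Theorem~\ref{main} shows that,
with the corrected scalings, no delay survives the limit $\e\to0$ for a
smoothed wedge.

\section{Conclusions and future challenges}\label{s:end}

We have shown that the KPII equation describes smoothed wedges in the
two-dimensional FPU lattice uniformly in space, on every finite KPII time
interval and in every direction. The result includes compressive and expansive
wedges, both subcritical and supercritical. The relative error is exactly of
order $\e$ when $\mathfrak m\ne0$. The upper bound also covers Schwartz data
without any zero-mass condition.

Several questions remain. Our constants depend on the smoothing of the wedge,
so the discontinuous Heaviside datum is not covered. We have not tracked their
growth in $T_1$, which would be needed to transfer the long-time Mach
reflection asymptotics to the lattice. For $K_2=0$ the result is limited to the
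lifespan of the cubic KPII solution. Finally, our lower bound is attained far
behind the front. For propagation along an axis, it would be interesting to
decide whether the error near the front is $\mathcal O(\e^2)$.

\end{document}
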